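# Whitehead torsion for arbitrary horn systems: stratified spaces, exit-path categories and ∞-categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Waas constructed a Whitehead group that decides when an equivalence of finite stratified simplicial sets is a finite zigzag of admissible horn fillings. He later decomposed it into Whitehead groups of homotopy links. We prove the corresponding theorem for every system of horns, over any base, that satisfies two axioms about degeneracies. In each case we identify the geometric Whitehead group with an explicit algebraic one. This recovers Waas's results and computes the Whitehead groups of exit-path categories and of arbitrary finite ∞-categories. The exit-path group can depend on $\pi_2$ of the strata, and can have infinite rank when Waas's group is zero.

## 1. Introduction

### 1.1 Known results

Let $P$ be a poset, identified with its nerve. A *stratified simplicial set* is a simplicial set over $P$. A *flag* is a nonempty finite chain in $P$. A horn $\Lambda^n_k\subset\Delta^n$ over $(p_0\le\dots\le p_n)$ is *admissible* if $p_k$ is repeated.

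Waas [W1, §§2.3–2.4] attached an abelian group $\mathrm{Wh}_P(X)$ to each finite stratified simplicial set $X$. An equivalence of finite objects in Douteau's homotopy theory [Do] has a torsion in this group. The torsion vanishes exactly when the equivalence is a finite zigzag of admissible horn fillings. When $P$ is a point, this is Whitehead's classical theory.

Douteau and Waas [DW] completed the comparison with stratified topological spaces begun in [W1]. Waas's dissertation [W2] gives an axiomatic framework for geometric Whitehead groups, and proves the decomposition

$$\mathrm{Wh}_P(X)\cong\bigoplus_{I\text{ a flag}}\mathrm{Wh}(\mathrm{HoLink}_I X).\tag{1}$$

Here, for a space $L$, $\mathrm{Wh}(L)$ is the direct sum of the classical Whitehead groups of its components. To my knowledge, (1) is the best previous computation.

Douteau's theory is equivalent to a homotopy theory of diagrams of spaces, and its moves preserve all homotopy links. In Haine's theory of exit-path categories [Ha], inner horns may also be filled. These moves change the links, so (1) does not apply. I know of no earlier computation of the Whitehead group in that theory, or for general ∞-categories.

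### 1.2 New results

**Definition.** A *horn system* on a simplicial set $B$ is a set $H$ of pairs $(\beta,k)$, with $\beta\in B_n$, $n\ge1$ and $0\le k\le n$, such that:

* **(H1)** $(s_i\beta,i)$ and $(s_i\beta,i+1)$ belong to $H$ for every simplex $\beta$ and every $i$.
* **(H2)** If $(\beta,k)\in H$, $u:[m]\to[n]$ is a monotone surjection and $u(j)=k$, then $(u^*\beta,j)\in H$.

Every set of pairs generates a horn system. For a simplex $y$ of a simplicial set over $B$, we write $(y,k)\in H$ if this holds for its image in $B$. An *$H$-horn* is an inclusion $\Lambda^n_k\subset\Delta^n$ over $B$ whose top simplex $y$ has $(y,k)\in H$. An *expansion* is a finite composite of isomorphisms and pushouts of $H$-horns.

There is a model structure $\mathcal M_H$ on $\mathrm{sSet}/B$ whose cofibrations are the monomorphisms and whose fibrant objects are those with fillers for all $H$-horns (§2). Call an inclusion *relatively finite* if it adds finitely many nondegenerate simplices. Define

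$$\mathrm{Wh}_H(X)=\{\text{relatively finite trivial cofibrations }X\to Y\}\big/\text{expansions under }X,$$

with $[Y]+[Y']=[Y\cup_XY']$. For the admissible horns and finite $X$, this is $\mathrm{Wh}_P(X)$ [W1, §2.3.2].

For the algebraic side, let $\Gamma$ be a small category and $G$ a subgroupoid containing all objects. Let $\mathcal A(\Gamma)$ be the additive category of finite formal sums of objects of $\Gamma$. Its morphisms are matrices with entries in the groups $\mathbb Z[\Gamma(x,y)]$. Define $\mathrm{Wh}(\Gamma,G)$ to be the abelian group generated by the isomorphisms of $\mathcal A(\Gamma)$, subject to

$$[ba]=[a]+[b],\qquad[a\oplus b]=[a]+[b],$$

and to $[a]=0$ for monomial matrices $a$ with entries $\pm g$, $g\in G$. If $G$ consists of all isomorphisms, we write $\mathrm{Wh}(\Gamma)$. This group is invariant under equivalences of categories and, by transposition, under passing to the opposite category.

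For $C$ over $B$, the category $(\Delta/C)^{\mathrm{op}}$ has the simplices of $C$ as objects and the simplicial operators as arrows. Put

$$\Gamma_H(C)=(\Delta/C)^{\mathrm{op}}\big[(d_k:\sigma\to d_k\sigma)^{-1}:(\sigma,k)\in H\big].$$

Let $G_H(C)$ be the subgroupoid generated by the inverted arrows.

**Theorem A.** *Let $H$ be any horn system, and let $X\to C$ be a weak equivalence in $\mathcal M_H$ with $C$ fibrant.*

1. *The torsion of the cellular chain complex is an isomorphism*
$$\tau:\mathrm{Wh}_H(X)\xrightarrow{\ \cong\ }\mathrm{Wh}(\Gamma_H(C),G_H(C)).$$
*It is natural in $X\to C$ and under enlarging $H$.*
2. *Suppose $X$ is finite. Every isomorphism $X\to Y$ in $\mathrm{Ho}\,\mathcal M_H$ with $Y$ finite has a torsion in this group. The torsion is zero if and only if the isomorphism is a composite of expansions and their inverses. Every element of the group occurs as a torsion.*

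For $Q\subseteq P$, let $H(Q)$ consist of the admissible horns and the inner horns with $p_k\in Q$. This is a horn system on $P$. Call a flag *$Q$-reduced* if none of its elements, except possibly the least and the greatest, lies in $Q$. Write $L_I(C)=\mathrm{Map}_P(\Delta^I,C)$.

**Theorem B.** *If $X\to C$ is a fibrant replacement in $\mathcal M_{H(Q)}$, then*

$$\mathrm{Wh}_{H(Q)}(X)\cong\bigoplus_{I\ Q\text{-reduced}}\mathrm{Wh}(L_I(C)).$$

*Let $Q\subseteq Q'$, and let $C\to C'$ be an $H(Q')$-fibrant replacement. On the summand $I$, the map $\mathrm{Wh}_{H(Q)}(X)\to\mathrm{Wh}_{H(Q')}(X)$ is induced by $L_I(C)\to L_{I'}(C')$, where $I'$ is $I$ with its interior elements in $Q'$ deleted.*

For $Q=\emptyset$ this is (1), since $L_I(C)\simeq\mathrm{HoLink}_IX$ by [DW, Theorem 1.4]. For $Q=P$ the model structure is Haine's. Its fibrant objects are the quasi-categories with a conservative functor to $P$ [W3, §2.1]. Writing $\mathrm{Wh}^{\mathrm{ex}}_P=\mathrm{Wh}_{H(P)}$, we obtain

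$$\mathrm{Wh}^{\mathrm{ex}}_P(X)\cong\bigoplus_p\mathrm{Wh}(C_p)\oplus\bigoplus_{p<q}\mathrm{Wh}(L_{\{p<q\}}(C)).\tag{2}$$

The map $\mathrm{Wh}_P(X)\to\mathrm{Wh}_P^{\mathrm{ex}}(X)$ is in general neither injective nor surjective (§6).

Finally, let $\mathcal C$ be any quasi-category. Let $J$ be the horn system on $\mathcal C$ consisting of the inner horns, the horns $\Lambda^n_0$ whose edge $01$ is invertible in $\mathcal C$, and the horns $\Lambda^n_n$ whose edge $(n-1,n)$ is invertible in $\mathcal C$.

**Theorem C.** *Categorical equivalences over $\mathcal C$ are weak equivalences in $\mathcal M_J$. If $X\to\mathcal C$ is a categorical equivalence, then*

$$\mathrm{Wh}_J(X)\cong\mathrm{Wh}(h\mathrm{Tw}\,\mathcal C),$$

*where $h\mathrm{Tw}\,\mathcal C$ is the homotopy category of the twisted arrow ∞-category. In particular, a categorical equivalence of finite simplicial sets presenting $\mathcal C$ is, in $\mathrm{Ho}\,\mathcal M_J$, a finite zigzag of $J$-horn fillings exactly when its torsion in this group vanishes.*

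The new results are Theorem A, Theorem B for $Q\neq\emptyset$, and Theorem C. The proofs use neither (1) nor the results of [W1]. Classes of horns that violate (H1), such as the strict horns of [W1, §2.2.1], are not covered.

**Sources of ideas.** The pairing in Lemma 2.1 is due to Moss [Mo], and §2 follows the geometric arguments of [Co] and [W1]. The use of retractive objects, suspension and spherical objects comes from Waldhausen [Wa]. Proposition 4.3 is modelled on the heart of a weight structure [Bo]. Fundamental categories and the splitting in Lemma 6.1 follow Lück [Lü]. Theorem C was suggested by the description of the stabilization of $\mathrm{Cat}_\infty/\mathcal C$ through twisted arrows in [HNP].

## 2. The geometric Whitehead group

Fix $H$. Write $Y\otimes K$ for $Y\times K$, mapped to $B$ through $Y$. A *homotopy* is a map $Y\otimes\Delta^1\to Z$ over $B$. Expansions are stable under pushout. Hence two objects are joined by a zigzag of expansions if and only if they have a common expansion. We then write $Y\sim Y'$.

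**Lemma 2.1.** *Let $A\subset Y$ be relatively finite, and let $K\subset L$ be finite simplicial sets. If $A\subset Y$ is an expansion, or $K\subset L$ is a horn inclusion, then $Y\otimes K\cup A\otimes L\subset Y\otimes L$ is an expansion.*

*Proof.* By induction over cells it suffices to treat

$$\Lambda^n_k\times\Delta^m\cup\Delta^n\times\partial\Delta^m\subset\Delta^n\times\Delta^m$$

in two cases. In the first, $\Lambda^n_k\subset\Delta^n$ is an $H$-horn and supplies the map to $B$. In the second, $\Delta^m$ supplies the map to $B$. Assume $k<n$; the case $k=n$ follows by reversing orders.

The missing nondegenerate simplices are the chains $c\subset[n]\times[m]$ whose projections contain $[n]\setminus\{k\}$ and $[m]$. Let $h(c)$ be least with $(k+1,h(c))\in c$, and put $v=(k,h(c))$. Adding or removing $v$ gives another missing chain with the same $h$. So the missing chains fall into pairs $(c\setminus v,c)$ with $v\in c$. Attach these pairs by increasing size of $c$ and, for equal sizes, by decreasing $h(c)$.

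Consider a missing face $c\setminus w$ with $w\ne v$. If $w\neq(k+1,h(c))$, it is the larger member of a pair of smaller size. If $w=(k+1,h(c))$, it belongs to a pair with greater $h$ and no greater size. In both cases it is already attached. So attaching the pair fills the horn of $c$ at $v$.

In the first case $c\to[n]$ is onto and sends $v$ to $k$, so (H2) applies. In the second case $v$ and its successor have the same image in $[m]$, so (H1) applies. ∎

By Lemma 2.1, the saturation of the $H$-horns is a class of anodyne extensions, in Cisinski's sense, for the cylinder $-\otimes\Delta^1$. His theorem [Ci, Theorem 2.4.19] gives a model structure $\mathcal M_H$ with these properties:

* The cofibrations are the monomorphisms.
* Fibrant objects, and fibrations between them, are detected by lifting against $H$-horns.
* The weak equivalences are the maps inducing bijections on homotopy classes of maps into every fibrant object.

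A cofibration in a model category is trivial if and only if it lifts against all fibrations between fibrant objects [JT, Lemma 7.14]. Together with Lemma 2.1, this shows that $\mathcal M_H$ is simplicial. It is left proper because all objects are cofibrant. Enlarging $H$ enlarges the class of weak equivalences.

A *long expansion* is a transfinite composite of expansions. The small object argument gives a functorial long expansion $Z\to\hat Z$ with $\hat Z$ fibrant. By transfinite induction, each filling depends on only finitely many earlier fillings. So any finite set of simplices of $\hat Z$ lies in an expansion of $Z$ inside $\hat Z$. Applying this to maps and homotopies into $\hat Z$ gives, for finite $Y$:

> **(F)** Every morphism $Y\to Z$ in the homotopy category has the form $e^{-1}f$, with $f:Y\to Z'$ a map and $e:Z\to Z'$ an expansion. Two maps $f,g:Y\to Z$ agree in the homotopy category if and only if there is a homotopy from $ef$ to $eg$ for some expansion $e$.

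**Lemma 2.2.** *If $A\subset Y$ is relatively finite and $f,g:A\to Z$ are homotopic, then $Z\cup_fY\sim Z\cup_gY$ under $Z$.*

*Proof.* If $h$ is the homotopy, both expand to $Z\cup_h(Y\otimes\Delta^1)$ by Lemma 2.1. ∎

Pushout makes $\mathrm{Wh}_H$ a functor to commutative monoids.

**Lemma 2.3.** *$\mathrm{Wh}_H$ sends weak equivalences to isomorphisms.*

*Proof.* First let $e:X\to X'$ be an expansion, and let $e^*$ be precomposition with $e$. Clearly $e^*e_*=1$. Put $Z=(X'\otimes\Delta^1)\cup_{X\otimes\Delta^1}X$, with ends $j_0,j_1:X'\to Z$. By Lemma 2.1, $j_0$ and $X'\cup_XX'\to Z$ are expansions. For an extension $X'\to Y$, Lemma 2.2 therefore gives

$$X'\cup_XY\sim Z\cup_{j_1}Y\sim Z\cup_{j_0}Y\sim Y$$

under $X'$, which maps to $Z$ by $j_0$. So $e_*e^*=1$.

Long expansions follow by transfinite induction. At a limit stage, any relatively finite extension, and any expansion of one, is pushed out from an earlier stage. The earlier extension is a weak equivalence by two-out-of-three. So $\mathrm{Wh}_H$ commutes with this colimit.

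Finally, a weak equivalence $X\to X'$ induces a homotopy equivalence $\hat X\to\hat X'$. Homotopic maps induce the same map on $\mathrm{Wh}_H$ by Lemma 2.2. ∎

**Lemma 2.4.** *Each isomorphism $\alpha:X\to Y$ between finite objects of $\mathrm{Ho}\,\mathcal M_H$ has a class $\langle\alpha\rangle\in\mathrm{Wh}_H(X)$. It equals $[Y]$ if $\alpha$ is an inclusion. It is zero if and only if $\alpha$ is a composite of expansions and their inverses.*

*Proof.* For a weak equivalence $f:X\to Y$, let $M_f=(X\otimes\Delta^1)\cup_fY$, glued at the end $1$. Let $\langle f\rangle$ be the class of the inclusion $X\to M_f$ at the end $0$. It is homotopy invariant by Lemma 2.2, applied to $X\otimes\partial\Delta^1\subset X\otimes\Delta^1$. It is unchanged when $f$ is followed by an expansion.

By (F), $\langle e^{-1}f\rangle=\langle f\rangle$ is therefore well defined. It is unchanged by postcomposition with expansions and their inverses. If $f$ is injective, then $M_f$ and $Y\otimes\{0\}$ both expand to $Y\otimes\Delta^1$, so $\langle f\rangle=[Y]$. In particular, zigzags of expansions have class zero.

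Conversely, if $\langle f\rangle=0$, then $X\to M_f$ is a zigzag of expansions. It is homotopic to $f$ followed by the expansion $Y\to M_f$. So $f$ is such a zigzag too. ∎

It remains to compute $W=\mathrm{Wh}_H(C)$ for a fibrant $C$. We fix $C$ throughout §§3–5.

## 3. Geometric torsion of stable equivalences

Let $\mathcal R$ be the category of relatively finite inclusions $C\subset Y$ equipped with a retraction $r:Y\to C$ over $B$. The *cells* of $Y$ are its nondegenerate simplices outside $C$. This is a full subcategory of cofibrant objects in the pointed simplicial model category $C/\mathcal M_H/C$. We use the usual pointed notation:

$$*=C,\qquad Y\vee Z=Y\cup_CZ,\qquad Y/A=Y\cup_AC,$$

$$cY=Y\wedge(\Delta^1,0),\qquad\Sigma Y=cY/Y,\qquad\mathrm{Cone}(f:Y\to Z)=Z\cup_fcY.$$

Homotopies in $\mathcal R$ are maps out of $Y\wedge\Delta^1_+$. Lemmas 2.1 and 2.2 pass to these pointed products by pushout. In particular, $cA\to cY$ is an expansion for every $A\subset Y$, including $A=*$.

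Let $h\mathcal R$ be the full subcategory of the homotopy category on the objects of $\mathcal R$. Statement (F) holds in $h\mathcal R$ with the same proof. Indeed, since $C$ is fibrant, $Z\to C$ factors as a long expansion followed by a fibration.

Call $Y$ *acyclic* if $*\to Y$ is a weak equivalence. It then has a class $[Y]\in W$. Every element of $W$ arises this way, because every trivial cofibration out of the fibrant object $C$ has a retraction.

**Lemma 3.1.** *If $A\subset Y$ are both acyclic, then $[Y]=[A]+[Y/A]$. Consequently $W$ is a group.*

*Proof.* The quotient is acyclic by left properness. By (F), some expansion $e:A\to A'$ is homotopic to the zero map. Hence

$$Y\sim A'\cup_eY\sim A'\cup_0Y=A'\vee Y/A.$$

This proves the formula. Applied to $Y\subset cY$, it gives $[Y]+[\Sigma Y]=0$. ∎

For a weak equivalence $f$ in $\mathcal R$, put $t(f)=[\mathrm{Cone}f]\in W$.

**Lemma 3.2.**

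1. *$t$ is homotopy invariant, vanishes on expansions, and satisfies $t(*\to Y)=[Y]$.*
2. *$t(gf)=t(f)+t(g)$.*
3. *If $f:(Y,A)\to(Y',A')$ and $f|_A$ are weak equivalences, then $t(f)=t(f|_A)+t(Y/A\to Y'/A')$.*
4. *$t(\Sigma f)=-t(f)$.*

*Proof.* (1) Use Lemma 2.2, and the fact that the cone of an expansion out of $Y$ is an expansion of $cY$.

(2) Let $f:Y\to Z$. Let $M$ be the pointed mapping cylinder of $g$, with front inclusion $i:Z\to M$. Then $K=M\cup_{if}cY$ contains $\mathrm{Cone}f$ with quotient $\mathrm{Cone}\,g$. By Lemma 2.2, $K\sim M\cup_{gf}cY$, which is an expansion of $\mathrm{Cone}(gf)$. Now apply Lemma 3.1.

(3) Apply Lemma 3.1 to $\mathrm{Cone}(f|_A)\subset\mathrm{Cone}f$.

(4) By (1) and (2), $t(cf)=0$. Apply (3) to $cf$. ∎

By (F), the rule $t(e^{-1}f)=t(f)$ defines $t$ on all isomorphisms of $h\mathcal R$. Such fractions compose by pushing out expansions, so (2) and (4) still hold.

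Let $\mathcal T$ be the Spanier–Whitehead category of $h\mathcal R$. Its objects are the symbols $Y[m]$ with $m\in\mathbb Z$, and

$$\mathcal T(Y[m],Z[n])=\operatorname{colim}_k h\mathcal R(\Sigma^{m+k}Y,\Sigma^{n+k}Z).$$

This category is triangulated ([De]; see also [L2, §C.1.1]). Wedges give direct sums, and $\Sigma Y\cong Y[1]$. Each inclusion $A\subset Y$ gives a natural triangle

$$A\to Y\to Y/A\xrightarrow{\partial}A[1],$$

where $\partial=pq^{-1}$ for the collapse maps $Y/A\xleftarrow{q}Y\cup cA\xrightarrow{p}\Sigma A$.

An isomorphism $\alpha$ of $\mathcal T$ is represented at some stage $k$ by an isomorphism $\alpha_k$ of $h\mathcal R$. Put $t(\alpha)=(-1)^kt(\alpha_k)$. By Lemma 3.2 this is well defined, additive under composition and direct sum, and changes sign under shift. Call $\alpha$ *simple* if $t(\alpha)=0$. Write $U\approx V$ if there is a simple isomorphism $U\to V$.

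The identification $\Sigma Y\cong Y[1]$, and all regroupings and permutations of summands, are simple. This is because they are represented by isomorphisms in $\mathcal R$.

**Lemma 3.3.** *Elementary block matrices and the maps $-1$ are simple. The map $q$ is simple. If $*\to Y$ is an expansion, then $\partial:Y/A\to A[1]$ is a simple isomorphism, and is already an isomorphism $Y/A\to\Sigma A$ in $h\mathcal R$.*

*Proof.* An elementary matrix becomes a commutator after adding an identity block. The matrix $\mathrm{diag}(-1,1)$ is a product of a transposition and elementary matrices.

The map $q$ collapses $cA$, an expansion of $*$. Such a collapse is a weak equivalence by left properness, and has $t=0$ by Lemma 3.2(1)–(3). Under the last hypothesis the same applies to $p$, which collapses $Y$. ∎

**Lemma 3.4.** *Each morphism $\varphi$ of $\mathcal T$ has a cone $\mathrm{Cone}\,\varphi$, well defined up to $\approx$. It is compatible with sums and shifts, and is unchanged when $\varphi$ is composed with simple isomorphisms. Moreover,*

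$$\mathrm{Cone}(1)\approx0,\qquad\mathrm{Cone}(U\to0)\approx U[1],\qquad\mathrm{Cone}(\partial:Y/A\to A[1])\approx Y[1].$$

*Proof.* By (F), some shift $\varphi[m]$ agrees with a map $f$ of $\mathcal R$, up to simple isomorphisms on both sides. Put $\mathrm{Cone}\,\varphi=(\mathrm{Cone}f)[-m]$.

Cones in $\mathcal R$ commute with $\Sigma$ and $\vee$. So for the first two sentences it suffices to prove the following: if $f,f'$ are maps of $\mathcal R$ and $\beta f=f'\alpha$ in $h\mathcal R$, with $\alpha,\beta$ simple, then $\mathrm{Cone}f\approx\mathrm{Cone}f'$.

If $\alpha,\beta$ are maps and the square commutes strictly, the induced map of cones has torsion $t(\beta)-t(\alpha)=0$ by Lemma 3.2. In general, write $\alpha=e^{-1}a$ and replace $f'$ by its pushout along $e$. The strict case allows this replacement. So we may assume that $\alpha=a$ is a map. After expanding the target of $f'$, we may assume by (F) that $\beta=b$ is a map and that $bf$ is homotopic to $f'a$. The strict case and Lemma 2.2 now give

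$$\mathrm{Cone}f\approx\mathrm{Cone}(bf)\approx\mathrm{Cone}(f'a)\approx\mathrm{Cone}f'.$$

The first two formulas are immediate. For the third, put $V=Y\cup cA$. Since $q$ is simple, $\mathrm{Cone}\,\partial\approx\mathrm{Cone}(V\to V/Y)=cV/Y$. This is an expansion of $cY/Y=\Sigma Y$. ∎

## 4. Cellular chains and a Hurewicz theorem

Write $\Gamma=\Gamma_H(C)$, $G=G_H(C)$ and $\mathcal A=\mathcal A(\Gamma)$.

### 4.1 Algebraic torsion

A bounded complex $D$ in $\mathcal A$ with a contraction $s$ has torsion

$$\tau(D)=[d+s:D_{\mathrm{odd}}\to D_{\mathrm{even}}]\in\mathrm{Wh}(\Gamma,G).$$

The torsion of a chain equivalence is that of its cone. We use the following standard properties ([Ra]; for rings, [Co, Chapter III]). Torsion is independent of $s$ and is homotopy invariant. It is additive under composition and on short exact sequences that are degreewise direct sums. It changes sign under shift, and equals $[a]$ for an isomorphism $a$ in degree $0$. The sign corrections in [Ra] vanish here because permutations and $-1$ have been killed.

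For $Y\in\mathcal R$, define a complex in $\mathcal A$ by

$$N_nY=\bigoplus_{y\text{ an }n\text{-cell}}r(y),\qquad d=\sum_i(-1)^id_i.$$

The term $d_i$ goes from the summand $y$ to the summand $d_iy$, and is omitted if $d_iy$ is not a cell.

By (H1), the arrows $d_i,d_{i+1}:s_i\sigma\to\sigma$ are both inverse to $s_i$ in $\Gamma$, so they are equal. The usual argument for normalized chains therefore shows that $d^2=0$ and that $N$ is a functor. An inclusion $A\subset Y$ gives a degreewise split sequence $NA\to NY\to N(Y/A)$. Let $\delta:N(Y/A)\to NA[1]$ be its connecting map, that is, the off-diagonal component of $d$.

Filling one $H$-horn gives the quotient complex $\pm d_k:\sigma\to d_k\sigma$, with $d_k\in G$. So $N$ sends expansions to chain equivalences of torsion zero. The two ends $Y\to Y\wedge\Delta^1_+$ are expansions with a common retraction, so homotopic maps give homotopic chain maps. By (F), $N$ induces a functor from $h\mathcal R$ to the homotopy category $K^b(\mathcal A)$ of bounded complexes.

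**Lemma 4.1.** *The rule $\tau[Y]=\tau(NY)$ defines a homomorphism $\tau:W\to\mathrm{Wh}(\Gamma,G)$. The functor $N$ extends to an additive functor $\mathcal T\to K^b(\mathcal A)$ that commutes with shifts and satisfies $N\partial=\delta$. For every isomorphism $\alpha$ of $\mathcal T$,*

$$\tau(t(\alpha))=\tau(N\alpha).\tag{3}$$

*Proof.* If $Y$ is acyclic, then $NY$ is contractible. Two retractions of the trivial cofibration $C\to Y$ are homotopic relative to $C$. The homotopy makes $(Y\otimes\Delta^1)\cup_{C\otimes\Delta^1}C$ a common expansion, in $\mathcal R$, of the two retractive objects. So $\tau(NY)$ does not depend on the retraction. It is invariant under expansions and additive under wedges.

Let $\varepsilon:N\Sigma Y\to NY[1]$ be minus the connecting map of $Y\subset cY$. It is natural. It is an equivalence of torsion zero, because $NcY$ is contractible of torsion zero. We use $\varepsilon$ to extend $N$ by $N(Y[m])=NY[m]$. The extension preserves finite sums, so it is additive.

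For $A\subset Y\cup cA$, the composite

$$N(Y\cup cA)\to N(Y/A)\oplus N\Sigma A\to NA[1]$$

is null-homotopic. This says $\delta\circ Nq=\varepsilon\circ Np$, that is, $N\partial=\delta$.

It suffices to check (3) for a weak equivalence $f:Y\to Z$ in $\mathcal R$. The map of pairs $(cY,Y)\to(\mathrm{Cone}f,Z)$ is the identity on quotients. Hence $\tau(Nf)=\tau(N\mathrm{Cone}f)-\tau(NcY)=\tau(t(f))$. ∎

### 4.2 Realizing matrices

For $\sigma\in C_n$, let $S_\sigma=C\cup_{\partial\Delta^n}\Delta^n$, attached along the boundary of $\sigma$ and retracted by $\sigma$. Put $T_\sigma=S_\sigma[-n]$.

For $Y\in\mathcal R$, let $Y^n$ be the union of $C$ and the cells of dimension at most $n$. Then

$$\mathrm{gr}_nY:=(Y^n/Y^{n-1})[-n]=\bigoplus_{y\text{ an }n\text{-cell}}T_{r(y)}.$$

A map $f$ of $\mathcal R$ sends the summand $y$ identically to the summand $f(y)$ if $f(y)$ is a cell, and to zero otherwise. The connecting maps of the pairs $Y^{n-1}/Y^{n-2}\subset Y^n/Y^{n-2}$ make $\mathrm{gr}_*Y$ a chain complex in $\mathcal T$, natural in $Y$.

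**Lemma 4.2.** *There is an additive functor $\Phi:\mathcal A\to\mathcal T$ with $\Phi(\sigma)=T_\sigma$ such that:*

1. *$\mathrm{gr}_*=\Phi N_*$ as functors on $\mathcal R$;*
2. *$\Phi(g)$ is simple for every $g\in G$;*
3. *$N\Phi$ is the inclusion of $\mathcal A$ in degree zero.*

*Proof.* For $\sigma\in C_n$, consider $C\sqcup\Delta^n$, retracted by $\sigma$. Its top differential is a map $T_\sigma\to\bigoplus_iT_{d_i\sigma}$. Define $\Phi(d_i)$ to be $(-1)^i$ times the $i$-th component.

By naturality for the characteristic maps of cells, the differential of any $\mathrm{gr}_*Y$ is $\sum(-1)^i\Phi(d_i)$, with the faces that are not cells omitted. Now take the equation $d^2=0$ for $C\sqcup\Delta^n$. Its component at the face omitting $i<j$ reads

$$\Phi(d_i)\Phi(d_j)=\Phi(d_{j-1})\Phi(d_i).\tag{4}$$

If $(\sigma,k)\in H$, then $D=C\cup_{\Lambda^n_k}\Delta^n$, attached and retracted by $\sigma$, is an expansion of $*$. It contains $S_{d_k\sigma}$ with quotient $S_\sigma$, and the connecting map is $(-1)^k\Phi(d_k)[n]$. By Lemma 3.3, $\Phi(d_k)$ is a simple isomorphism.

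We next extend $\Phi$ to degeneracies, writing $d_i$ for $\Phi(d_i)$. On $s_is_i\sigma$, equation (4) gives

$$d_id_{i+1}=d_id_i,\qquad d_{i+1}d_{i+2}=d_{i+1}d_{i+1},\qquad d_id_{i+2}=d_{i+1}d_i.$$

All these maps are invertible by (H1). The first two equations give $d_i=d_{i+1}=d_{i+2}$ on $s_is_i\sigma$. The third then gives $d_i=d_{i+1}$ on $s_i\sigma$. Define $\Phi(s_i)$ to be the inverse of this common map.

After multiplying by inverses, the remaining simplicial identities become instances of (4):

| Identity | Range | Equivalent form |
|---|---|---|
| $d_is_j=s_{j-1}d_i$ | $i<j$ | $d_{j-1}d_i=d_id_j$ |
| $d_is_j=s_jd_{i-1}$ | $i>j+1$ | $d_jd_i=d_{i-1}d_j$ |
| $s_is_j=s_{j+1}s_i$ | $i\le j$ | $d_jd_i=d_id_{j+1}$ |

So $\Phi$ is a functor on $\Gamma$, and it extends additively to $\mathcal A$. Properties (1) and (2) have been shown. Finally, $N\partial=\delta$ gives $N\Phi(d_i)=d_i$. This proves (3), since $\Gamma$ is generated by faces and inverses of faces. ∎

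The next proposition takes the place of the Hurewicz theorem in Whitehead's proof.

**Proposition 4.3.** *The functor $\Phi$ is fully faithful, and $\mathcal T(T_\sigma,T_\omega[k])=0$ for all simplices $\sigma,\omega$ of $C$ and all $k>0$.*

*Proof.* Faithfulness follows from Lemma 4.2(3).

*Step 1. If $\dim\omega=n$ and $e:S_\omega\to Z$ is an expansion, then $Z^{n-1}\to Z$ is zero in $\mathcal T$.*

Among the fillings that make up $e$, keep those whose top simplex has dimension at most $n$. The horn of such a filling has dimension at most $n-1$. So it avoids the cell of $S_\omega$ and all cells of the discarded fillings, since these cells have dimension at least $n$. The kept fillings therefore form an expansion $*\to Z'$ with $Z^{n-1}\subset Z'\subset Z$. The claim follows because $Z'\cong0$.

*Step 2. Reduction to maps.*

Let $\varphi:T_\sigma\to T_\omega[k]$ with $k\ge0$. By (H1) and Lemma 3.3, a shift of $\Phi(d_0)$ is represented by an isomorphism $S_{s_0\sigma}\cong\Sigma S_\sigma$ in $h\mathcal R$. The same holds for $\omega$. We may therefore replace $\sigma$ and $\omega$ by sufficiently high degeneracies, using isomorphisms in $\Phi(G)$, and assume that a shift of $\varphi$ comes from $h\mathcal R(S_\sigma,S_\omega)$. Here $n=\dim\omega=\dim\sigma+k$. By (F), this morphism is $e^{-1}f$, with $f:S_\sigma\to Z$ a map and $e:S_\omega\to Z$ an expansion.

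If $k>0$, then $f$ factors through $Z^{n-1}$, so $\varphi=0$ by Step 1.

*Step 3. Fullness.*

Let $k=0$ and $a=N\varphi\in\mathcal A(\sigma,\omega)$. The chain maps $Nf$ and $Ne\circ a[n]$ are homotopic. Hence

$$N_nf-N_ne\circ a=dh$$

for some $h:\sigma\to N_{n+1}Z$. Consider the maps $\pi:Z\to Z/Z^{n-1}$ and $j:Z^n/Z^{n-1}\to Z/Z^{n-1}$. By Lemma 4.2(1),

$$\pi\circ\big(f-e\circ\Phi(a)[n]\big)=j\circ\Phi(d)[n]\circ\Phi(h)[n].$$

The right side is zero. Indeed, $j$ factors through $Z^{n+1}/Z^{n-1}$, and consecutive maps in a triangle compose to zero. By Step 1, $\pi$ is a monomorphism in $\mathcal T$. So $f=e\circ\Phi(a)[n]$, and $\varphi=\Phi(a)$. ∎

## 5. Proof of Theorem A

Define $\rho:\mathrm{Wh}(\Gamma,G)\to W$ by $\rho[a]=t(\Phi a)$. It respects the defining relations, by the additivity of $t$ and by Lemmas 3.3 and 4.2(2). By (3) and Lemma 4.2(3),

$$\tau\rho[a]=\tau(N\Phi a)=[a].$$

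It remains to show that $\rho$ is onto. Call the objects $\Phi(A)[n]$, for $A\in\mathcal A$, *$n$-free*. Let $Y\in\mathcal R$ be acyclic.

**Claim.** *For each $n\ge-1$ there are $n$-free objects $F,F'$ with $Y^n\oplus F\approx F'$.*

For $n=-1$, take $F=F'=0$. Suppose the claim holds for $n$.

The object $Y^n$ is an iterated extension of objects $T_\sigma[k]$ with $k\le n$. Since $Y\cong0$, we have $Y^{n+1}\cong(Y/Y^{n+1})[-1]$. This is an iterated extension of objects $T_\omega[l]$ with $l\ge n+1$. By Proposition 4.3, the map $Y^n\to Y^{n+1}$ is zero. So $\partial:Y^{n+1}/Y^n\to Y^n[1]$ is a split epimorphism.

Put $E=(Y^{n+1}/Y^n)\oplus F[1]$ and $E'=F'[1]$. Both are $(n+1)$-free. Compose $\partial\oplus1_{F[1]}$ with the simple isomorphism $Y^n[1]\oplus F[1]\to E'$. This gives a map $u:E\to E'$ with a section $s$. By Lemma 3.4, $\mathrm{Cone}\,u\approx Y^{n+1}[1]$.

As maps $E\oplus E'\to E'$, we have

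$$\begin{pmatrix}u&0\end{pmatrix}\begin{pmatrix}1&s\\0&1\end{pmatrix}\begin{pmatrix}1&0\\-u&1\end{pmatrix}=\begin{pmatrix}0&1\end{pmatrix}.$$

The two square matrices are simple. So Lemma 3.4 gives

$$Y^{n+1}[1]\oplus E'[1]\approx\mathrm{Cone}\begin{pmatrix}u&0\end{pmatrix}\approx\mathrm{Cone}\begin{pmatrix}0&1\end{pmatrix}\approx E[1].$$

Hence $Y^{n+1}\oplus E'\approx E$, which proves the claim.

Choose $n$ with $Y^n=Y$. The composite $F\to Y\oplus F\approx F'$ is an isomorphism with $t=[Y]$. By Proposition 4.3 it equals $\Phi(a)[n]$ for an isomorphism $a$ of $\mathcal A$. Thus $[Y]=(-1)^n\rho[a]$, and $\tau:W\to\mathrm{Wh}(\Gamma,G)$ is an isomorphism.

Lemma 2.3 now gives the isomorphism in part (1). Pushing out along a map $C\to C'$, possibly for a larger horn system $H'$, keeps the same cells. It changes $NY$ by applying the functor $\Gamma_H(C)\to\Gamma_{H'}(C')$. This proves naturality. Part (2) follows from Lemma 2.4. ∎

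## 6. Stratified spaces

**Lemma 6.1.** *Let $\Gamma\to R$ be a functor to a poset whose fibres $\Gamma_I$ are groupoids, and let $G=\coprod_I\Gamma_I$. Then the inclusions induce an isomorphism $\bigoplus_I\mathrm{Wh}(\Gamma_I)\cong\mathrm{Wh}(\Gamma,G)$. Also, for a space $L$ with fundamental groupoid $\Pi_1L$, we have $\mathrm{Wh}(\Pi_1L)=\mathrm{Wh}(L)$.*

*Proof.* A composite that leaves a fibre cannot return to it. So taking the diagonal block at $I$ is an additive functor $\mathcal A(\Gamma)\to\mathcal A(\Gamma_I)$. These functors give a left inverse to the map in question.

They also show that the block-diagonal part $a_0$ of an isomorphism $a$ is invertible. The matrix $a_0^{-1}a$ is block unitriangular, hence a product of elementary matrices. These are stably commutators, so $[a]=[a_0]$. This proves surjectivity.

A groupoid is equivalent to a disjoint union of groups $\pi$. Invertible matrices over $\mathbb Z\pi$ are square, by augmentation. So for a group, our presentation is the usual one of $K_1(\mathbb Z\pi)/\{\pm\pi\}$. ∎

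**Proof of Theorem B.** Define the *type* of a simplex over $(p_0\le\dots\le p_n)$ to be the $Q$-reduced flag

$$\{p_0,p_n\}\cup(\{p_0,\dots,p_n\}\setminus Q).$$

For $Q$-reduced flags, put $I'\preceq I$ if

$$\min I\le\min I',\qquad\max I'\le\max I,\qquad I'\setminus Q\subseteq I\setminus Q.$$

This is a partial order, and type is a functor from $\Delta/C$ to this poset.

Degeneracies preserve type. A face $d_k$ preserves type exactly when $p_k$ is repeated, or when $0<k<n$ and $p_k\in Q$. These are the faces in $H(Q)$. Every operator factors into degeneracies and faces, so $\Gamma_{H(Q)}(C)$ is obtained by inverting exactly the type-preserving arrows.

Let $E_I\subset\Delta/C$ be the full subcategory of simplices of type $I$. A word in the localization that starts and ends at type $I$ stays at type $I$. So the fibre of $\Gamma_{H(Q)}(C)$ over $I$ is the groupoid completion of $E_I^{\mathrm{op}}$. By Theorem A and Lemma 6.1, it remains to identify the nerve of $E_I$ with $L_I(C)$.

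Let $E'_I\subset E_I$ consist of the simplices whose set of strata is exactly $I$. Deleting the vertices that do not lie over $I$ is right adjoint to this inclusion. So the two nerves are homotopy equivalent.

If $I$ has $l+1$ elements, then $E'_I$ is the category of simplices of the multisimplicial set

$$(m_0,\dots,m_l)\mapsto\mathrm{Hom}_P(\Delta^{m_0}*\dots*\Delta^{m_l},C),$$

where the join factors lie over the successive elements of $I$. The nerve of such a category of simplices is naturally weakly equivalent to the diagonal. Here the diagonal is $\mathrm{Hom}_P(A_I^\bullet,C)$, where $A_I^m$ is the nerve of $I\times[m]$ with the lexicographic order.

The cosimplicial object $A_I^\bullet$ is Reedy cofibrant, because its two cofaces $A^0_I\to A^1_I$ have empty equalizer [Hi, §15.9]. The projection $A_I^m\to\Delta^I$ is a homotopy equivalence over $P$, with section $p\mapsto(p,0)$. So the map $\Delta^I\otimes\Delta^\bullet\to A_I^\bullet$ that is the identity on vertices is a weak equivalence of cosimplicial resolutions. Since $C$ is fibrant, it induces a weak equivalence [Hi, §16.5]

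$$\mathrm{Hom}_P(A_I^\bullet,C)\to L_I(C).$$

All these comparisons are natural in $C$ and commute with deleting the vertices outside a subflag $I'\subseteq I$. The statement about $Q\subseteq Q'$ therefore follows from the naturality in Theorem A. ∎

For geometric examples, this tells us exactly what is gained by allowing inner horns.

**Corollary 6.2.** *Let $X$ be finite with $|X|$ conically stratified, and let $L_I$ be the homotopy links of $|X|$. Then $\mathrm{Wh}_P(X)\to\mathrm{Wh}^{\mathrm{ex}}_P(X)$ is split surjective, with kernel isomorphic to $\bigoplus_{|I|\ge3}\mathrm{Wh}(L_I)$.*

*Let $|X|\to|Y|$ be a stratified homotopy equivalence, with $Y$ finite and with torsion $(\tau_I)\in\mathrm{Wh}_P(X)$. Its class in $\mathrm{Ho}\,\mathcal M_{H(P)}$ is a finite zigzag of admissible and inner horn fillings if and only if, for all $p\le q$,*

$$\sum_{\min I=p,\ \max I=q}(L_I\to L_{\{p,q\}})_*\tau_I=0.$$

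*Proof.* The stratified singular set $C=\mathrm{Sing}_P|X|$ is a quasi-category [L1, Theorem A.6.4]. Its strata are Kan complexes, so it is $H(P)$-fibrant. The unit $Z\to\mathrm{Sing}_P|Z|$ is an $H(\emptyset)$-weak equivalence for every $Z$ [DW, Theorems 1.1 and 1.3]. So the given map defines an isomorphism $X\to Y$ in $\mathrm{Ho}\,\mathcal M_{H(\emptyset)}$, and $C$ is a fibrant replacement of $X$ for both systems. Apply Theorem B with $C'=C$, and then Theorem A(2). ∎

In the next two examples, $P=\{0<1<2\}$, $K$ is a finite connected simplicial set, and $\hat K$ is a Kan replacement of $K$. We use $\mathrm{Wh}(\mathbb Z)=0$ and $\mathrm{Wh}(\mathbb Z/5)\cong\mathbb Z$ [Co, §11].

**Example 6.3 (failure of injectivity).** Let $X=\Delta^P\otimes K$. Then $\Delta^P\otimes\hat K$ is a fibrant replacement for every $Q$, and all its links are equivalent to $K$. If $\pi_1K=\mathbb Z/5$, the comparison map $\mathrm{Wh}_P(X)\to\mathrm{Wh}^{\mathrm{ex}}_P(X)$ is a surjection $\mathbb Z^7\to\mathbb Z^6$.

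**Example 6.4 (dependence on $\pi_2$).** Place $K$ in stratum $1$ and choose a vertex $x$ of $K$. Form $X$ by attaching edges $a\to x$ and $x\to b$, with $a$ in stratum $0$ and $b$ in stratum $2$.

For $Q=\emptyset$, the links can be computed as $\mathrm{Map}_P(\Delta^I,X)$, without fibrant replacement [DW, Theorem 1.4]. Apart from $K$, they are points or empty. Thus

$$\mathrm{Wh}_P(X)\cong\mathrm{Wh}(\pi_1K).$$

For $Q=P$, a fibrant replacement $C$ is the ∞-category obtained from $\hat K$ by freely adjoining the arrows $a\to x\to b$. Computing this pushout in simplicial categories gives, for $y\in\hat K$,

$$\mathrm{Map}(a,y)\simeq\mathrm{Map}(x,y),\qquad\mathrm{Map}(y,b)\simeq\mathrm{Map}(y,x),\qquad\mathrm{Map}(a,b)\simeq\Omega K.$$

So $C_0$, $C_2$, $L_{\{0<1\}}(C)$ and $L_{\{1<2\}}(C)$ are contractible, while $C_1\simeq K$ and $L_{\{0<2\}}(C)\simeq\Omega K$. By (2),

$$\mathrm{Wh}^{\mathrm{ex}}_P(X)\cong\mathrm{Wh}(\pi_1K)\oplus\bigoplus_{\pi_1K}\mathrm{Wh}(\pi_2K).$$

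Take $K\simeq S^1\times(S^2\cup_5e^3)$. Then $\mathrm{Wh}_P(X)=0$, while $\mathrm{Wh}^{\mathrm{ex}}_P(X)$ is free abelian of infinite rank.

## 7. Proof of Theorem C

A fibration between $J$-fibrant objects is an inner fibration of quasi-categories. It lifts equivalences, by the $J$-horns with $n=1$. So it is a fibration in the Joyal model structure. Hence Joyal trivial cofibrations over $\mathcal C$ are trivial cofibrations in $\mathcal M_J$. The two structures have the same trivial fibrations. So categorical equivalences are weak equivalences in $\mathcal M_J$.

The terminal object $\mathcal C$ is fibrant. By Theorem A, it suffices to show that $\Lambda=\Gamma_J(\mathcal C)^{\mathrm{op}}$ is equivalent to $h\mathrm{Tw}\,\mathcal C$, and that $G=G_J(\mathcal C)^{\mathrm{op}}$ contains all isomorphisms of $\Lambda$.

Recall that $(\mathrm{Tw}\,\mathcal C)_n=\mathrm{Hom}((\Delta^n)^{\mathrm{op}}*\Delta^n,\mathcal C)$. We write $\sigma_{i_0\dots i_m}$ for the restriction of $\sigma$ to the listed vertices. An edge of $\mathrm{Tw}\,\mathcal C$ is a $3$-simplex $\theta$ of $\mathcal C$, running from $\theta_{12}$ to $\theta_{03}$. The projection $\mathrm{Tw}\,\mathcal C\to\mathcal C^{\mathrm{op}}\times\mathcal C$ is a left fibration [Ci, §5.6], hence conservative. So $\theta$ is invertible exactly when $\theta_{01}$ and $\theta_{23}$ are.

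Define $\lambda:\Delta/\mathcal C\to h\mathrm{Tw}\,\mathcal C$ as follows. For $\sigma\in\mathcal C_n$ and $u:[m]\to[n]$, put

$$\lambda(\sigma)=\sigma_{0n},\qquad\lambda(u^*\sigma\to\sigma)=\sigma_{0,u(0),u(m),n}.$$

Identities go to degenerate edges. For $v:[l]\to[m]$, the $5$-simplex $\sigma_{0,u(0),uv(0),uv(l),u(m),n}$ shows that $\lambda$ preserves composition. By the criterion above, $\lambda$ inverts the faces in $J$. So it is defined on $\Lambda$.

For $i\le j$, let $\iota_{ij}:\sigma_{ij}\to\sigma$ be the evident arrow of $\Lambda$. The arrow $\eta_\sigma=\iota_{0n}$ lies in $G$. Indeed, it is a composite of inner faces if $n\geq1$, and a degeneracy if $n=0$.

Define $\mu$ on objects of $\mathrm{Tw}\,\mathcal C$ by $\mu(f)=f$, and on edges by $\mu(\theta)=\eta_\theta^{-1}\iota_{12}$. For every simplex $\sigma$ and all $a\le b\le c\le d$, we then have

$$\iota_{ad}\circ\mu(\sigma_{abcd})=\iota_{bc}.\tag{5}$$

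Applied to a $1$-simplex, (5) shows that $\mu$ sends degenerate edges to identities. Applied to a $5$-simplex $\omega$, it gives

$$\eta_\omega\,\mu(\omega_{0145})\,\mu(\omega_{1234})=\iota_{23}=\eta_\omega\,\mu(\omega_{0235}).$$

Since $\eta_\omega$ is invertible, $\mu$ is a functor $h\mathrm{Tw}\,\mathcal C\to\Lambda$.

Equation (5) also says that $\eta:\mu\lambda\to1$ is natural. Moreover $\lambda\mu=1$, because $\lambda(\eta_\theta)$ is degenerate and $\lambda(\iota_{12})=\theta$. Thus $\lambda$ is an equivalence.

If $\theta$ is invertible, both faces $\theta_{12}\to\theta_{123}\to\theta$ are in $J$. So $\mu(\theta)\in G$. Any isomorphism $\gamma$ of $\Lambda$ equals $\eta\circ\mu\lambda(\gamma)\circ\eta^{-1}$, and therefore lies in $G$. ∎
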